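# A short proof of the Hamming-type characterization of asymptotic-$c_0$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudier, Lancien, Motakis and Schlumprecht proved that a separable reflexive Banach space is asymptotic-$c_0$ if and only if no unbounded sequence of Hamming-type metrics embeds into it with bounded distortion. We give a short proof from first principles, using ultrafilter limits and the weak lower semicontinuity of convex functions. Separability is not needed. The theorem of Freeman, Odell, Sarı and Zheng, on which the earlier proof rests, is not used and comes out as a corollary.

## 1. Introduction

Throughout, $X$ is an infinite-dimensional real Banach space, and $\operatorname{cof}(X)$ is the set of its closed finite-codimensional subspaces. We write $B_Y$ and $S_Y$ for the closed unit ball and the unit sphere of $Y$. Put

$$
t_k=\inf_{Y_1}\sup_{y_1\in B_{Y_1}}\cdots\ \inf_{Y_k}\sup_{y_k\in B_{Y_k}}\|y_1+\dots+y_k\|,\qquad t=\sup_k t_k, \tag{1}
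$$

where the $Y_i$ range over $\operatorname{cof}(X)$. The space $X$ is *asymptotic-$c_0$* if and only if $t<\infty$. This is the standard game form of the definition in [MMT]; compare [BLMS2, Remarks 3.2] and [C]. The routine equivalence of the two forms is proved in the Appendix.

Let $[\mathbb N]^k$ be the set of $k$-subsets of $\mathbb N$, written as increasing tuples. Let $e=(e_i)$ be a normalized *1-suppression unconditional* basis, which means that deleting coordinates never increases the norm. The associated *Hamming-type metric* on $[\mathbb N]^k$ is

$$
d_e(m,n)=\Big\|\sum_{i:\ m_i\ne n_i}e_i\Big\|.
$$

For every infinite $\mathbb M\subset\mathbb N$, the diameter of $([\mathbb M]^k,d_e)$ is

$$
s_k(e)=\|e_1+\dots+e_k\|.
$$

For a metric space $M$, let $c_X(M)$ be the infimum of the distortions of bi-Lipschitz embeddings of $M$ into $X$.

**Theorem.**

**(a)** *If $X$ is not asymptotic-$c_0$, there is a normalized 1-suppression unconditional basis $e$ such that $s_k(e)\to\infty$ and $c_X([\mathbb N]^k,d_e)\le 2$ for all $k$.*

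**(b)** *If $X$ is reflexive, then $c_X([\mathbb N]^k,d_e)\ge s_k(e)/(2t_k)$ for every normalized 1-suppression unconditional basis $e$ and every $k$.*

*Consequently, a reflexive space $X$ is asymptotic-$c_0$ if and only if $\sup_k c_X([\mathbb N]^k,d_e)=\infty$ for every such $e$ with $s_k(e)\to\infty$.*

### Previous work

For separable $X$, the characterization is Theorem A of [BLMS1]. Theorem 3.1 of that paper adds part (a) for separable, possibly nonreflexive, spaces. It is stated there with distortion $3$, and its proof gives $2+\varepsilon$. That proof treats spaces containing $\ell_1$ separately and relies on four results:

1. The theorem of Freeman, Odell, Sarı and Zheng [FOSZ, Theorem 4.6]: a separable space not containing $\ell_1$ is asymptotic-$c_0$ if all its asymptotic models generated by normalized weakly null arrays are equivalent to the $c_0$ basis. This is the main difficulty. It passes through the separability of $X^*$ and an embedding of $X$ into a space with a shrinking basis.
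2. The Ramsey-theoretic extraction of asymptotic models, due to Halbeisen and Odell [HO].
3. An unconditionality lemma for arrays, proved with plegma families and the joint spreading models of [AGLM].
4. The concentration inequality for Hamming graphs from [BLMS2].

The recent monograph [BL, Corollary 10.2.11] also deduces the characterization from [FOSZ]. I know of no earlier proof that avoids that theorem.

### What is new

The contribution is the proof. It uses none of these four results, no Ramsey theory, and no case distinction about $\ell_1$.

The main step is Proposition 3, which takes the place of [FOSZ]. In (1), each vector may depend on the earlier ones, while an embedding needs vectors chosen independently. We show that if independent choices have uniformly bounded sums, then a single ultrafilter does at least as well as the best move in every position of the game. This is one application of the finite intersection property.

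Several ideas are borrowed. Iterated ultrafilter limits, and their approximation by an inductively chosen sequence, come from the theory of types [KM]. The idea of exploiting a $c_0$ estimate by adding many nodes of a tree into one bounded vector goes back, as I recall it, to [FOSZ]. The formula for the embedding is that of [BLMS1]. The proof of (b) is the weak-limit argument of [KR, BLS, BLMS2] without its Ramsey refinements.

## 2. Null ultrafilters

Call an ultrafilter $p$ on the set $X$ *null* if it contains a bounded set and converges weakly to $0$. Put $|p|=\lim_{y,p}\|y\|$, and call $p$ *normalized* if $|p|=1$. For a scalar $\alpha$, let $\alpha p$ be the image of $p$ under $y\mapsto\alpha y$. For null ultrafilters $p_1,\dots,p_n$, put

$$
N(p_1,\dots,p_n)=\lim_{y_1,p_1}\cdots\lim_{y_n,p_n}\|y_1+\dots+y_n\|.
$$

Such an iterated limit is the limit along one ultrafilter on $X^n$, the product of the $p_i$. In particular, any finitely many functions of $(y_1,\dots,y_n)$ are simultaneously as close as we wish to their iterated limits at some point.

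Let $\mathcal C$ be the set of convex 1-Lipschitz functions $X\to\mathbb R$, and let $\nu\in\mathcal C$ be the norm. Members of $\mathcal C$ are weakly lower semicontinuous, because closed convex sets are weakly closed.

**Lemma 1.** *Let $f\in\mathcal C$ and let $p_1,\dots,p_n$ be null. Deleting summands does not increase*

$$
\lim_{y_1,p_1}\cdots\lim_{y_n,p_n}f(y_1+\dots+y_n).
$$

*Proof.* It suffices to delete one summand $y_j$. For fixed $y_1,\dots,y_{j-1}$, the function

$$
g(y_j)=\lim_{y_{j+1},p_{j+1}}\cdots\lim_{y_n,p_n}f(y_1+\dots+y_n)
$$

belongs to $\mathcal C$. Hence $g(0)\le\lim_{y_j,p_j}g(y_j)$. Now take the outer limits. ∎

One round of the game (1) is described by the operator

$$
Tf(x)=\inf_{Y\in\operatorname{cof}(X)}\ \sup_{y\in B_Y}f(x+y).
$$

Thus $t_k=(T^k\nu)(0)$.

**Lemma 2.** *For $f\in\mathcal C$ and $x\in X$,*

$$
Tf(x)=\max\Big\{\lim_{y,p}f(x+y):\ p\text{ null},\ |p|\le1\Big\},
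$$

*and the maximum is attained at a normalized $p$. In particular $Tf\in\mathcal C$, being a finite-valued supremum of members of $\mathcal C$.*

*Proof.* Let $p$ be null with $|p|\le 1$, and let $P$ be a bounded projection onto $Y\in\operatorname{cof}(X)$. Since $I-P$ has finite rank, $\|y-Py\|\to0$ along $p$. Hence $\operatorname{dist}(y,B_Y)\to0$ along $p$. As $Y$ is arbitrary, $\lim_{y,p}f(x+y)\le Tf(x)$.

Conversely, a convex function has the same supremum on $S_Y$ as on $B_Y$. So the sets

$$
\{y\in S_Y:\ f(x+y)>Tf(x)-\varepsilon\}\qquad(Y\in\operatorname{cof}(X),\ \varepsilon>0)
$$

are nonempty, and they form a filter base. Any ultrafilter containing them is null, is normalized, and attains $Tf(x)$. ∎

## 3. One ultrafilter for all positions

Let $a$ be the supremum of $N(p_1,\dots,p_n)$ over all $n$ and all normalized null ultrafilters $p_1,\dots,p_n$.

**Proposition 3.** $t\le a^2$.

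*Proof.* Assume $a<\infty$. Consider the following conditions on a vector $z\in X$:

$$
f(x+z)>Tf(x)-\varepsilon,\qquad \|z\|<a+\varepsilon,\qquad |x^*(z)|<\varepsilon, \tag{2}
$$

where $f\in\mathcal C$, $x\in X$, $x^*\in X^*$ and $\varepsilon>0$ are arbitrary.

Any finitely many of these conditions can be met simultaneously. Indeed, let $(f_1,x_1),\dots,(f_n,x_n)$ be the pairs involved. By Lemma 2, choose a normalized null $p_j$ attaining $Tf_j(x_j)$. Put $z=y_1+\dots+y_n$ and take iterated limits along $p_1,\dots,p_n$.

- The limit of $f_j(x_j+z)$ is at least $Tf_j(x_j)$. This follows from Lemma 1, applied to $f_j(x_j+\cdot)$, by deleting every summand except $y_j$.
- The limit of $\|z\|$ is at most $a$.
- The limit of each $x^*(z)$ is $0$.

So some choice of $y_1,\dots,y_n$ meets the given conditions.

Hence there is an ultrafilter $q$ on $X$ containing all the sets defined by (2). It is null, $|q|\le a$, and

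$$
Tf(x)\le\lim_{z,q}f(x+z)\qquad\text{for all }f\in\mathcal C,\ x\in X. \tag{3}
$$

Taking $f=\nu$ and $x=0$ gives $|q|\ge1$. So $q/|q|$ is a normalized null ultrafilter, and $N(q,\dots,q)\le|q|\,a\le a^2$. Applying (3) $k$ times, we get

$$
t_k=T^k\nu(0)\le\lim_{z_1,q}T^{k-1}\nu(z_1)\le\dots\le\lim_{z_1,q}\cdots\lim_{z_k,q}\|z_1+\dots+z_k\|\le a^2 .
$$

This holds for every $k$. ∎

## 4. Proof of (a)

**The basis.** Since $X$ is not asymptotic-$c_0$, Proposition 3 gives $a=\infty$. Choose finite lists of normalized null ultrafilters whose $N$-values tend to infinity, and concatenate them into one sequence $p_1,p_2,\dots$. Define a seminorm on $c_{00}$ by

$$
\Big\|\sum_{i=1}^n\alpha_ie_i\Big\|=N(\alpha_1p_1,\dots,\alpha_np_n)=\lim_{y_1,p_1}\cdots\lim_{y_n,p_n}\Big\|\sum_{i=1}^n\alpha_iy_i\Big\|.
$$

We have $\|e_i\|=1$, and by Lemma 1 deleting coordinates does not increase the seminorm. So it is a norm, and $e=(e_i)$ is a normalized 1-suppression unconditional basis of the completion. Also, $s_k(e)$ is at least the $N$-value of each list contained in $p_1,\dots,p_k$. Therefore $s_k(e)\to\infty$.

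**The vectors.** Fix $k\in\mathbb N$ and $\delta\in(0,1)$. Let $q_1,q_2,\dots$ be the periodic sequence $p_1,\dots,p_k,p_1,\dots,p_k,\dots$. We construct $z_1,z_2,\dots\in X$ such that

$$
\Big|\,\|\theta_1z_{n_1}+\dots+\theta_lz_{n_l}\|-N(\theta_1q_{n_1},\dots,\theta_lq_{n_l})\Big|\le\delta \tag{4}
$$

whenever $l\le2k$, $n_1<\dots<n_l$ and $\theta_j=\pm1$.

For a word $w=(r_1,\dots,r_l)$ in the alphabet $\{\pm p_1,\dots,\pm p_k\}$, put

$$
g_w(x)=\lim_{y_1,r_1}\cdots\lim_{y_l,r_l}\|x+y_1+\dots+y_l\|,\qquad g_\emptyset(x)=\|x\|.
$$

Given $z_1,\dots,z_{n-1}$, choose $z_n$ so that

$$
\big|g_w(x+\theta z_n)-g_{(\theta q_n,w)}(x)\big|\le\frac{\delta}{2k}
$$

for both signs $\theta$, all words $w$ of length less than $2k$, and all combinations $x$ of $z_1,\dots,z_{n-1}$ with coefficients in $\{-1,0,1\}$. This is possible because there are finitely many conditions and each holds on a set belonging to $q_n$.

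To obtain (4), replace the vectors $\theta_jz_{n_j}$ by the letters $\theta_jq_{n_j}$ one at a time, from the last to the first. Each replacement costs at most $\delta/(2k)$.

**The embedding.** For $m\in[\mathbb N]^k$, put

$$
\varphi(m)=\sum_{i=1}^k z_{km_i+i}.
$$

Let $m\ne n$, let $F=\{i:m_i\ne n_i\}$, and let $d=d_e(m,n)$, so that $d\ge1$. Then

$$
\varphi(m)-\varphi(n)=\sum_{i\in F}z_{km_i+i}-\sum_{i\in F}z_{kn_i+i}.
$$

These $2|F|$ indices are distinct, and within each sum they increase with $i$. By (4), $\|\varphi(m)-\varphi(n)\|$ is within $\delta$ of $N(w)$, where $w$ is an interleaving of the two words $(p_i)_{i\in F}$ and $(-p_i)_{i\in F}$.

Each of these two words has $N$-value $d$. Lemma 1 gives $N(w)\ge d$, and the triangle inequality gives $N(w)\le2d$. Hence

$$
(1-\delta)\,d\le\|\varphi(m)-\varphi(n)\|\le(2+\delta)\,d.
$$

Since $\delta$ is arbitrary, $c_X([\mathbb N]^k,d_e)\le2$. ∎

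## 5. Proof of (b)

Let $\varphi:[\mathbb N]^k\to X$ have distortion at most $D$. After rescaling,

$$
d_e(m,n)/D\le\|\varphi(m)-\varphi(n)\|\le d_e(m,n).
$$

Call a map on $[\mathbb N]^j$ *short* if tuples differing in exactly one coordinate have images at distance at most $1$. The map $\varphi_k=\varphi$ is short.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Suppose $\varphi_j$ is short and $m\in[\mathbb N]^{j-1}$. The points $\varphi_j(m,l)$, for $l>\max m$, form a set of diameter at most $1$. By reflexivity we may define

$$
\varphi_{j-1}(m)=\text{weak-}\lim_{l,\mathcal U}\varphi_j(m,l).
$$

By weak lower semicontinuity of the norm, $\varphi_{j-1}$ is short and $\|\varphi_j(m,l)-\varphi_{j-1}(m)\|\le1$. So the image of $\mathcal U$ under $l\mapsto\varphi_j(m,l)-\varphi_{j-1}(m)$ is a null ultrafilter $p$ with $|p|\le1$. Lemma 2 gives

$$
\lim_{l,\mathcal U}f(\varphi_j(m,l))\le Tf(\varphi_{j-1}(m))\qquad(f\in\mathcal C).
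$$

Translate $\varphi$ so that $\varphi_0(\emptyset)=0$. Applying the last inequality with $f=T^{k-j}\nu$ for $j=k,\dots,1$ yields

$$
\lim_{m_1,\mathcal U}\cdots\lim_{m_k,\mathcal U}\|\varphi(m)\|\le T^k\nu(0)=t_k.
$$

Thus, for $\varepsilon>0$, there are tuples $m$ with $\|\varphi(m)\|<t_k+\varepsilon$ and $m_1$ arbitrarily large. Take two of them, $m$ and $n$, with $m_k<n_1$. They differ in every coordinate, so

$$
s_k(e)/D\le\|\varphi(m)-\varphi(n)\|\le2t_k+2\varepsilon.
$$

Hence $D\ge s_k(e)/(2t_k)$. This completes the proof of the Theorem. ∎

## 6. A by-product

We recover [FOSZ, Theorem 4.6], in the form quoted in the Introduction, without the separability assumption. This section is not needed for the Theorem.

An array $(u^i_j)_{i,j\in\mathbb N}$ is *weakly null* if each row $(u^i_j)_j$ is weakly null. A normalized array *generates the asymptotic model* $(v_i)$ if there are $\varepsilon_n\to0$ such that

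$$
\Big|\,\Big\|\sum_{i\le n}\alpha_iu^i_{j_i}\Big\|-\Big\|\sum_{i\le n}\alpha_iv_i\Big\|\,\Big|<\varepsilon_n\qquad(n\le j_1<\dots<j_n,\ |\alpha_i|\le1).
$$

We use two published facts.

- In a space not containing $\ell_1$, every bounded sequence has a weakly Cauchy subsequence [R].
- Every normalized weakly null array generates an asymptotic model after passing to a subsequence of the columns [HO].

**Corollary.** *If $X$ does not contain $\ell_1$ and is not asymptotic-$c_0$, then some normalized weakly null array in $X$ generates an asymptotic model that is not equivalent to the $c_0$ basis.*

*Proof.* Take $e$ from Section 4. For each $k$, take $(z_n)$ satisfying (4) with $\delta=1/2$, so that $\|z_n\|\le3/2$. Choose $m_1<m_2<\cdots$ such that $(z_{km_j+i})_j$ is weakly Cauchy for each $i\le k$. The $k$ rows

$$
u^i_j=z_{km_{2j}+i}-z_{km_{2j+1}+i}
$$

are weakly null. By (4) and Lemma 1,

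$$
\tfrac12\le\|u^i_j\|\le3,\qquad\Big\|\sum_{i\le k}u^i_{j_i}\Big\|\ge s_k(e)-\tfrac12\quad(j_1<\dots<j_k).
$$

Stack the rows obtained for $k=1,2,\dots$ into one array. Pass to a subsequence of the columns such that the norms converge in each row and the normalized array generates an asymptotic model. For every $k$, this model has a vector with coefficients in $[0,3]$ and norm at least $s_k(e)-\frac12$. So it is not equivalent to the $c_0$ basis. ∎

## Appendix. The two forms of the definition

In [MMT, BLMS1], the $k$-th asymptotic structure $\{X\}_k$ consists of the norms $|\cdot|$ on $\mathbb R^k$ whose unit vector basis $(u_i)$ is normalized and monotone and satisfies

$$
\forall\varepsilon>0\ \ \forall Y_1\ \exists x_1\in S_{Y_1}\ \cdots\ \forall Y_k\ \exists x_k\in S_{Y_k}:\quad (x_i)\text{ is }(1+\varepsilon)\text{-equivalent to }(u_i), \tag{5}
$$

with $Y_i\in\operatorname{cof}(X)$. There, $X$ is called asymptotic-$c_0$ if, for some $C$ and all $k$, all these bases are $C$-equivalent to the basis of $\ell_\infty^k$. We check that this holds if and only if $t<\infty$.

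**Suppose $t<\infty$.** Let $|\cdot|\in\{X\}_k$, let $\max|\alpha_i|=1$, and let $\varepsilon>0$. Choose the $Y_i$ successively so as to force $\|\sum y_i\|<t+\varepsilon$ in (1). Answer with $y_i=\alpha_ix_i$, where $x_i$ is given by (5). Then $|\sum\alpha_iu_i|\le(1+\varepsilon)(t+\varepsilon)$. Monotonicity gives $|\sum\alpha_iu_i|\ge1/2$. So $C=2t$ works.

**Suppose such a $C$ exists.** Fix $k$. The functions $T^j\nu$ are convex by Lemma 2, so the balls in (1) may be replaced by spheres. Hence there are vectors $x_i=x_i(Y_1,\dots,Y_i)\in S_{Y_i}$ such that $\|\sum x_i\|>t_k-1$ for all $Y_1,\dots,Y_k$.

Let $\mathcal V$ be an ultrafilter on $\operatorname{cof}(X)$ containing $\{Y:Y\subset Z\}$ for every $Z\in\operatorname{cof}(X)$. Put

$$
\Big|\sum\alpha_iu_i\Big|=\lim_{Y_1,\mathcal V}\cdots\lim_{Y_k,\mathcal V}\Big\|\sum\alpha_ix_i\Big\|.
$$

Each $x_i$ tends weakly to $0$ in its last variable. By weak lower semicontinuity, deleting the last nonzero coordinate does not increase this seminorm. Since $|u_i|=1$, it is a norm with normalized monotone basis $(u_i)$.

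The functions $\alpha\mapsto\|\sum\alpha_ix_i\|$ are uniformly Lipschitz, so they converge uniformly on the unit sphere of $|\cdot|$. Thus, given $\varepsilon>0$, the set $G$ of tuples $(Y_1,\dots,Y_k)$ for which $(x_i)$ is $(1+\varepsilon)$-equivalent to $(u_i)$ belongs to the product ultrafilter.

When offered a subspace $Z_i$ in (5), choose $Y_i\subset Z_i$ so that the iterated limit of $\mathbf 1_G$ in the remaining variables is still $1$, and answer with $x_i(Y_1,\dots,Y_i)$. The final tuple lies in $G$. So $|\cdot|\in\{X\}_k$, and

$$
t_k-1\le|u_1+\dots+u_k|\le C.
$$

Hence $t<\infty$. ∎
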